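\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\Kb}{\overline K}
\newcommand{\kb}{\overline\kappa}
\newcommand{\hh}{\hat h}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title{Mordell--Lang plus Bogomolov over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

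\begin{abstract}
We prove a version of the ``Mordell--Lang plus Bogomolov'' theorem for semiabelian schemes over rings of $S$-integers. Consider a point that is close in height to a group of finite rank. If its Galois orbit lies on a given closed subscheme modulo an ideal, then so does a coset through the point whose field of definition has bounded degree. The bound and the coset are independent of the ideal. We deduce a description of the Zariski closures of reduced Galois orbits, for a fixed or a varying unramified prime. For division points we also treat ramified primes. There the vertical components are still cosets, but they need not lift to characteristic zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $G$ be a semiabelian variety over a number field $K$, with a canonical height $\hh$, and let $\Gamma\subset G(\Kb)$ be a subgroup of finite rank. For $\varepsilon\geq0$ put
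\[
\Gamma_\varepsilon=\{\gamma+z:\ \gamma\in\Gamma,\ z\in G(\Kb),\ \hh(z)\leq\varepsilon\}.
\]
By a \emph{coset} we mean a translate of a semiabelian subvariety. The next theorem is due to Poonen \cite{Poonen} and Zhang \cite{Zhang} for abelian varieties, and to R\'emond \cite{Remond} in general. It contains the conjectures of Manin--Mumford, Mordell--Lang and Bogomolov.

\begin{thm}[Poonen, Zhang, R\'emond]\label{classical}
For every closed subvariety $V\subset G$ there is an $\varepsilon>0$ such that $V(\Kb)\cap\Gamma_\varepsilon$ is covered by finitely many cosets contained in $V$.
\end{thm}

Every point of a semiabelian variety over $\overline{\mathbb F}_p$ is torsion, so nothing of this kind holds for the reductions of individual points. Edixhoven and Richard \cite{ER} proposed to reduce entire Galois orbits instead, and Richard \cite{Richard} allowed the prime to vary. Both papers concern special points of Shimura varieties. One speaks of the \emph{vertical} problem when the prime is fixed, and of the \emph{horizontal} problem when it varies.

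For torsion points of abelian schemes, Baldi, Richard and Ullmo \cite[Thms.~1.2 and 1.4]{BRU} proved that the Zariski closure of a family of reduced orbits is a finite union of flat and vertical torsion cosets. They also proved that the vertical ones lift when the orders are prime to the residue characteristic. Xie and Yang \cite[Sec.~4]{XY} later obtained such a lifting statement from non-archimedean equidistribution, for $\ell$-divisible Galois stable subgroups at a fixed place.

Here we answer the corresponding question for the points of Theorem \ref{classical}. This requires passing from abelian to semiabelian schemes, from torsion points to division points of unbounded height, and from $\Gamma$ to $\Gamma_\varepsilon$. To our knowledge the question had not been treated in this generality.

\subsection{Main results}\label{results}
Let $R=\cO_{K,S}$ be a ring of $S$-integers. Let $\cG/R$ be an extension of an abelian scheme $\mathcal A$ by a torus, and write $G$, $A$ and $T$ for the generic fibres. We enlarge $K$ so that the torus is split and all endomorphisms of $A$ are defined over $K$. Every semiabelian subvariety $B$ of $G_{\Kb}$ is then defined over $K$. At each maximal ideal $\p$ of $R$ it has a reduction $B_\p$, which is a semiabelian subvariety of the fibre $\cG_\p$ (Section \ref{models}). We write $\deg_K(a+B)$ for the number of Galois conjugates of the coset $a+B$.

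A \emph{place} $w$ will be a valuation of $\Kb$ above some $\p$, normalised by $w(K^\times)=\Z$. Its valuation ring is $\cO_w$, and its residue field is an algebraic closure $\kb(\p)$ of $\kappa(\p)=R/\p$. A point is \emph{$w$-integral} if it belongs to $\cG(\cO_w)$.

Let $\cV\subset\cG$ be a closed subscheme. For a $w$-integral point $x$, let $i_w(x)\in[0,\infty]$ be the valuation of the ideal of $\cO_w$ obtained by pulling back the ideal of $\cV$. For other points put $i_w(x)=0$. For a coset $X$, let $i_w(X)$ be the infimum of $i_w$ on the $w$-integral points of $X$. Given a non-zero ideal $\m=\prod\p^{n_\p}$, we say that a point or a coset \emph{lies on $\cV$ modulo $\m$} if
\[
i_w\geq n_\p\qquad\text{for all }w\mid\p\mid\m.
\]
Since $i_w(\sigma x)=i_{w\circ\sigma}(x)$, this is a condition on the whole Galois orbit.

\begin{thm}\label{main}
Let $\cV\subset\cG$ be a closed subscheme and $\Gamma\subset G(\Kb)$ a subgroup of finite rank. There are $\varepsilon>0$, an integer $N$ and a finite set $\cF$ of semiabelian subvarieties of $G$ with the following property. For every $a\in\Gamma_\varepsilon$ there is a $B\in\cF$ such that
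\begin{enumerate}
\item $\deg_K(a+B)\leq N$;
\item for every non-zero ideal $\m$, if $a$ lies on $\cV$ modulo $\m$, then so does $a+B$.
\end{enumerate}
\end{thm}

No assumption is made on the height of $a$ or on the ramification of $K(a)$. Our proof does not make the constants effective. For tori, a special case reads as follows.

\begin{cor}\label{content}
Let $f\in\Z[x_1^{\pm1},\dots,x_t^{\pm1}]$ and let $\Gamma\subset\Gm^t(\overline\Q)$ have finite rank. There are $\varepsilon>0$ and $N$ with the following property. Suppose that $a\in\Gamma_\varepsilon$ satisfies $[\Q(a^u):\Q]>N$ for all $u\in\Z^t$ with $0<|u|\leq N$. Let $m$ be a positive integer such that the coordinates of $a$ are units, and $f(a)/m$ is integral, at all places dividing $m$. Then $m$ divides every coefficient of $f$.
\end{cor}

We turn to Zariski closures. If $a$ is integral at all places above $\p$, let $E(a,\p)\subset\cG(\kb(\p))$ be the set of reductions of its conjugates at one such place. This \emph{reduced orbit} is the set of geometric points above $\p$ of the closure of $a$ in $\cG$. We call it \emph{unramified} if $K(a)/K$ is unramified above $\p$. A \emph{flat coset} is the Zariski closure in $\cG$ of a coset of $G_{\Kb}$.

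\begin{thm}\label{closure}
Let $a_n\in\Gamma_{\varepsilon_n}$ with $\varepsilon_n\to0$. Let $\cV$ be the Zariski closure in $\cG$ of a sequence of unramified reduced orbits $E(a_n,\p_n)$.
\begin{enumerate}
\item If $\p_n=\p$ for all $n$, then $\cV$ is, over $\kb(\p)$, a finite union of translates of groups of the form $B_\p$.
\item If $\hh(a_n)$ is bounded, then $\cV$ is a finite union of flat cosets and of fibres of flat cosets.
\item If $\deg_K(a_n+B)\to\infty$ for every semiabelian subvariety $B\neq G$, then $\cV$ contains $\cG_{\p_n}$ for all large $n$. In particular $\cV=\cG$ if infinitely many primes occur.
\end{enumerate}
\end{thm}

For $\Gamma=0$, part (2) is the Bogomolov conjecture over the integers. Neither its hypothesis on the height nor the one on ramification can be dropped.

\begin{ex}\label{line}
Let $\cV$ be the line $y=x+1$ in $\Gm^2$ over $\Z[1/2]$.

(a) Take $\Gamma=2^\Z\times2^\Z$. For fixed $m\geq1$, infinitely many primes divide a non-zero term of the sequence $(2^n-2^m-1)_n$, by P\'olya's theorem. So the closure of those reductions of points of $\Gamma$ which lie on $\cV$ contains $(2^m,2^m+1)$ for every $m$, and it equals $\cV$. In particular the cosets of bounded degree in Theorem \ref{main} cannot be replaced by finitely many cosets.

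(b) Take $\Gamma=0$. For $m\geq1$ and a prime $p>m+1$, all conjugates of a $p^k$-th root of $(m,m+1)$ reduce to $(m,m+1)$ modulo $p$. The height of this root tends to $0$ with $p^{-k}$. So $\cV$ is also the closure of a sequence of reduced orbits of small points.
\end{ex}

For points of $\Gamma$ itself, the behaviour in (b) does not occur, and we can allow arbitrary ramification.

\begin{thm}\label{wild}
Suppose that the points of $\Gamma$ are integral at every place.
\begin{enumerate}
\item For fixed $\p$, the Zariski closure of any union of reduced orbits $E(a,\p)$, with $a\in\Gamma$, is a finite union of cosets of $\cG_{\kb(\p)}$.
\item Let $\cV\subset\cG$ be closed. There are an integer $N$ and a finite set $\cF$ of semiabelian subvarieties of $G$ such that the following holds for all but finitely many $\p$. Every $E(a,\p)\subset\cV$, with $a\in\Gamma$, is covered by at most $N$ translates of groups $B_\p$, with $B\in\cF$, all contained in $\cV$. If $\Gamma$ is a torsion group, these are translates by points of order at most $N$.
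\end{enumerate}
\end{thm}

The hypothesis on $\Gamma$ is automatic for abelian schemes, and it always holds after enlarging $S$. The cosets in (1) need not lift.

\begin{ex}\label{frobenius}
Let $C/\Q$ be an elliptic curve without complex multiplication, and let $p$ be a prime of good ordinary reduction. The Frobenius endomorphism $F$ acts on $C(\overline{\mathbb F}_p)[p^\infty]\cong\Q_p/\Z_p$ as multiplication by some $u\in\Z_p^\times$. The group
\[
\{(x,ux):x\in C(\overline\Q)[p^\infty]\}
\]
is Galois stable, and its reduction is dense in the graph of $F$. The elliptic curves in $C^2$ are the images of the maps $x\mapsto(rx,sx)$ with $r,s\in\Z$, and $F\notin\Q$. Hence $C^2$ is the only abelian subvariety whose reduction contains this graph. The quotient by the graph is ordinary. So the obstruction to lifting is not always a factor of $p$-rank zero, contrary to the statement of \cite[Thm.~1.7]{BRU}.
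\end{ex}

\subsection{Strategy of the proof and outline of the paper}

\subsubsection{Congruences}
As in \cite{Poonen,Zhang}, we use that the differences of conjugates of a point $a\in\Gamma_\varepsilon$ are small. These differences lie, modulo $\m$, on the translate $\cV-a$, over whose height we have no control. We remove the dependence on $a$ with an interpolation determinant, a device used by Bombieri and Zannier \cite{BZ} for uniformity in the Bogomolov problem. The determinant is a fixed section on a power of $B$. Its valuation at small points is controlled by equidistribution at each fixed prime, as in \cite{XY}, and by the height at all large primes together. This proves the congruence for $a+B$ up to an arbitrarily small loss in the exponent. A discreteness lemma then removes the loss. After the preliminaries of Section \ref{prelim}, this is done in Section \ref{secmain}. Theorem \ref{closure} follows in Section \ref{secclosure}.

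\subsubsection{Division by $p$ in characteristic $p$}
A ramified point may reduce into $\cV$ while $i_w$ is arbitrarily small, so the preceding argument does not apply. In Section \ref{secwild} we write the reduced orbit of a division point as the sum of an unramified orbit and a $p$-primary one. The second summand only depends on the abelian quotient, up to translation. We treat it with Galois homotheties, following the method of Hindry \cite{Hindry}, which was adapted to reduced orbits in \cite{BRU}.

\section{Preliminaries}\label{prelim}

\subsection{Subgroups and their models}\label{models}
Let $B\subset G_{\Kb}$ be a semiabelian subvariety. Its maximal torus $T_B$ and its image $A'\subset A$ are defined over $K$, by our assumptions. For $\sigma\in\Gal(\Kb/K)$, both $B/T_B$ and $\sigma(B)/T_B$ are abelian subvarieties of $G/T_B$ with image $A'$. Their sum is an abelian subvariety, so it is finite over $A'$ and has the same dimension as each of them. Thus $\sigma(B)=B$.

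The abelian variety $B/T_B$ is isogenous to $A'$, so it extends to an abelian scheme over $R$. The extension class of $B$ is given by $K$-points of the dual abelian variety, and these extend to $R$-points. So $B$ has a model $\cB$ that is an extension of an abelian scheme by a split torus. The inclusion extends to a homomorphism $\cB\to\cG$ by \cite[I.2.7]{FC}. For every place $w$,
\begin{equation}\label{integral}
\cB(\cO_w)=B(\Kb)\cap\cG(\cO_w).
\end{equation}
Indeed, $B(\Kb)=\cB(\cO_w)+T_B(\Kb)$, and a point of $T_B$ which is integral in $T$ is integral in $T_B$.

We define $B_\p$ as the image of $\cB_\p\to\cG_\p$. By Hensel's lemma and \eqref{integral}, its geometric points are the reductions of the $w$-integral points of $B$.

An extension $\cH$ of an abelian scheme by $\Gm^t$ has a \emph{standard compactification} $\overline\cH$, which is a $(\mathbb P^1)^t$-bundle over the abelian scheme. Over $R$, or over a field, it is smooth and projective with geometrically integral fibres. Let $\mathcal M$ be the line bundle of the boundary divisor. Let $\mathcal N$ be the pull-back of a symmetric, rigidified, ample line bundle on the abelian quotient. Multiplication by $n\geq1$ extends to $\overline\cH$, and
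\begin{equation}\label{weights}
[n]^*\mathcal M\cong\mathcal M^{\otimes n},\qquad [n]^*\mathcal N\cong\mathcal N^{\otimes n^2}.
\end{equation}

\subsection{Heights and equidistribution}\label{heights}
The canonical height $\hh$ is the sum of the canonical heights of $\mathcal M$ and $\mathcal N$; see \cite{Kuhne}. It differs from a Weil height by a bounded function. It is non-negative and even, and it is invariant under Galois conjugation and under translation by torsion points. Moreover
\[
\hh(x+y)\leq2\hh(x)+2\hh(y),\qquad n\,\hh(x)\leq\hh(nx)\leq n^2\,\hh(x).
\]

A sequence is \emph{small} if its heights tend to $0$. It is \emph{strict} if every proper algebraic subgroup contains only finitely many of its terms. A sequence in $B^k$ whose coordinates are small in $G$ is small in $B^k$. To see this, start from the comparison of Weil heights $\hh_{B^k}(x)\leq c\sum_l\hh(x_l)+c'$. Applied to $nx$, it gives $\hh_{B^k}(x)\leq cn\sum_l\hh(x_l)+c'/n$ for every $n$.

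\begin{thm}[David--Philippon \cite{DP}, K\"uhne {\cite[Thm.~1]{Kuhne}}]\label{equi}
Let $(x_i)$ be a strict and small sequence in a semiabelian variety $H/K$.
\begin{enumerate}
\item Every proper closed subvariety of $H$ contains only finitely many of its terms.
\item At every absolute value $v$ of $K$, the Galois orbits of the $x_i$ equidistribute in $H_{\mathbb C_v}^{\mathrm{an}}$. The limit is the probability measure attached to the canonical metric on $\mathcal M\otimes\mathcal N$.
\end{enumerate}
\end{thm}

Suppose that $H$ has a model $\cH/R$ as above and that $v$ corresponds to $\p$. Since \eqref{weights} holds over $R$, the canonical metric at $v$ is the metric of the model. The special fibre of $\overline\cH$ is geometrically integral. So the limit measure is the Dirac mass at the \emph{Gauss point}, the point that reduces to the generic point of this fibre \cite{CL}.

\subsection{A first reduction}\label{reduction}
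It suffices to prove Theorem \ref{main} over a finite extension $K'$ of $K$. Indeed, let $R'$ be the integral closure of $R$ in $K'$. Lying on $\cV$ modulo $\m$ is the same as lying on $\cV_{R'}$ modulo $\m R'$, and $\deg_K\leq[K':K]\deg_{K'}$.

We may therefore assume that every element of $\Gamma$ has a non-zero multiple in $G(K)$. Then $\sigma\gamma-\gamma$ is torsion for all $\gamma\in\Gamma$ and $\sigma\in\Gal(\Kb/K)$. It follows that
\begin{equation}\label{diameter}
\delta(a):=\max_\sigma\hh(\sigma a-a)\leq4\varepsilon\qquad\text{for }a\in\Gamma_\varepsilon.
\end{equation}

\section{Congruences and cosets, Theorem \ref{main}}\label{secmain}

\subsection{Statement of the main proposition}
Fix a closed subscheme $\cV\subset\cG$. The translation by $z$ in the next statement is only needed in Section \ref{secwild}.

\begin{prop}\label{key}
Let $(a_i)$ be a sequence in $G(\Kb)$ with $\delta(a_i)\to0$. After passing to a subsequence, there is a semiabelian subvariety $B$ such that $\deg_K(a_i+B)$ is bounded and the following holds. For every $\eta>0$ and all sufficiently large $i$,
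\[
i_w(z+\tau a_i+B)\ \geq\ \min_\sigma i_w(z+\sigma a_i)-\eta
\]
for all places $w$, all $z\in G(\Kb)$ and all $\tau\in\Gal(\Kb/K)$.
\end{prop}

\subsection{Two lemmas}
Let $\Delta$ be a section of a line bundle on a projective $R$-scheme. A $\Kb$-point $x$ extends to an $\cO_w$-point, so the valuation $w(\Delta(x))\in[0,\infty]$ is defined. We call $\Delta$ \emph{primitive} if it does not vanish identically on any fibre. Let $\mu$ be the Haar probability measure on $\Gal(\Kb/K)$.

\begin{lemma}\label{uniform}
Let $\cH/R$ be an extension of an abelian scheme by a split torus, and let $\Delta$ be a primitive section of a line bundle on $\overline\cH$. Let $(x_i)$ be a strict and small sequence in $\cH(\Kb)$. For every $\eta>0$,
\[
\sup_w\ \mu\{\sigma:\ w(\Delta(\sigma x_i))\geq\eta\}\longrightarrow0\qquad(i\to\infty).
\]
\end{lemma}

\begin{proof}
The measure in question depends only on $i$ and on the prime $\p$ below $w$. Call it $\mu_i(\p)$.

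By Theorem \ref{equi}(1), we have $\Delta(x_i)\neq0$ for large $i$. The Weil heights of the $x_i$ are bounded. The local heights attached to the divisor of $\Delta$ are non-negative at the primes of $R$, and bounded below at the finitely many other absolute values of $K$. Hence there is a constant $c$, independent of $i$ and $w$, such that
\[
\log\#\kappa(\p)\cdot\int w(\Delta(\sigma x_i))\,d\mu(\sigma)\leq c.
\]
Thus $\mu_i(\p)\leq c/(\eta\log\#\kappa(\p))$. It is therefore enough to prove that $\mu_i(\p)\to0$ for each fixed $\p$.

The condition $w(\Delta)<\eta$ defines an open subset of the Berkovich space at $\p$. It contains the Gauss point, because $\Delta$ is primitive. By Theorem \ref{equi}(2), the proportion of the conjugates of $x_i$ in this open set tends to $1$.
\end{proof}

\begin{lemma}\label{interpolation}
Let $B\subset G$ be a semiabelian subvariety. There are an integer $k\geq1$ and a primitive section $\Delta$ of a line bundle on $\overline\cB^{\,k}$ such that
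\[
i_w(x+B)\ \geq\ \min_{1\leq l\leq k}i_w(x+b_l)-w(\Delta(\mathbf b))
\]
for all places $w$, all $x\in\cG(\cO_w)$ and all $\mathbf b=(b_1,\dots,b_k)\in\cB(\cO_w)^k$ with $\Delta(\mathbf b)\neq0$.
\end{lemma}

\begin{proof}
Pull $\cV$ back by the addition map $\cG\times\cB\to\cG$, and let $\mathcal I$ be the ideal of the schematic closure of the result in $\cG\times\overline\cB$. Choose a very ample line bundle $\cL$ on $\overline\cB$ such that $\mathcal I\otimes\cL$ is generated by its direct image on $\cG$. The $R$-module $P=H^0(\overline\cB,\cL)$ is projective, of rank $k$ say. By flat base change, this direct image is a subsheaf of $\cO_\cG\otimes_RP$.

The point $x$ factors through an affine open subset of $\cG$. Specialising generators over that subset, we obtain $f_1,\dots,f_r\in\cO_w\otimes_RP$ such that
\begin{equation}\label{generators}
i_w(x+b)=\min_\nu w(f_\nu(b))\qquad\text{for all }b\in\cB(\cO_w).
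\end{equation}

For a local basis $s_1,\dots,s_k$ of $P$, put $\Delta(\mathbf b)=\det(s_j(b_l))_{j,l}$. These local expressions define a section of $\cL^{\boxtimes k}\otimes(\det P)^{-1}$. As $\overline\cB$ is flat over $R$, the $s_j$ remain linearly independent on each fibre. The fibres are geometrically integral, so $\Delta$ is primitive.

Let $f=\sum_jc_js_j$ be one of the $f_\nu$. For any $b\in\cB(\cO_w)$, Cramer's rule gives
\[
w(f(b))\geq\min_jw(c_j)\geq\min_lw(f(b_l))-w(\Delta(\mathbf b)).
\]
The lemma follows from \eqref{generators} and \eqref{integral}.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
Choose $B$ of minimal dimension among the semiabelian subvarieties for which $\deg_K(a_i+B)$ is bounded along some subsequence. The group $G$ is one of them. Pass to such a subsequence, and let $N$ be a bound. Then
\begin{equation}\label{minimal}
\deg_K(a_i+B')\to\infty\qquad\text{for every semiabelian subvariety }B'\subsetneq B.
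\end{equation}
If $B=0$ there is nothing to prove. Otherwise, take $k$ and $\Delta$ from Lemma \ref{interpolation}.

\subsubsection{A strict sequence of differences}
Put
\[
D_i=\{\sigma a_i-a_i:\ \sigma\in\Gal(\Kb/K)\}\cap B(\Kb).
\]
For $B'\subsetneq B$, the orbit of $a_i$ is evenly distributed among the conjugates of $a_i+B'$. So the proportion of $D_i$ in any one translate of $B'$ is at most $N/\deg_K(a_i+B')$. By \eqref{minimal}, this tends to $0$.

Let $H\subsetneq B^k$ be an algebraic subgroup over $\Kb$. It fails to contain one of the $k$ factors, say the $l$-th. Its intersection with that factor is a finite union of translates of some $B'\subsetneq B$. If all coordinates but the $l$-th are fixed, membership in $H$ confines the $l$-th coordinate to a translate of this intersection. Hence the proportion of $D_i^k$ that lies in $H$ tends to $0$.

There are only countably many such $H$. By a diagonal argument we can choose $\mathbf b_i\in D_i^k$ so that the sequence $(\mathbf b_i)$ is strict in $B^k$. It is small by Section \ref{heights}, since $\delta(a_i)\to0$.

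\subsubsection{Conclusion}
Fix $\eta>0$. By Lemma \ref{uniform}, applied to $\cB^k$, for all large $i$ we have
\begin{equation}\label{rare}
\mu\{\rho:\ w(\Delta(\rho\mathbf b_i))\geq\eta\}<1/N\qquad\text{for every }w.
\end{equation}
Fix such an $i$, and let $w$, $z$ and $\tau$ be given. Replacing $(w,z)$ by $(w\circ\tau,\tau^{-1}z)$, we may assume that $\tau=1$. We may also assume that $\min_\sigma i_w(z+\sigma a_i)>0$. Then all the points $z+\sigma a_i$ are $w$-integral.

The stabiliser of $a_i+B$ in $\Gal(\Kb/K)$ has measure at least $1/N$. By \eqref{rare}, it contains an element $\rho$ with $w(\Delta(\rho\mathbf b_i))<\eta$. Put $x=z+\rho a_i$ and $(b_1,\dots,b_k)=\rho\mathbf b_i$. Then $x+B=z+a_i+B$, and each $x+b_l$ has the form $z+\sigma a_i$. In particular $b_l\in\cB(\cO_w)$, by \eqref{integral}. Lemma \ref{interpolation} gives the required inequality. \qed

\subsection{Discreteness of the exponents}
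The next lemma lets us remove the loss $\eta$.

\begin{lemma}\label{discrete}
Given $B$ and $N$, there is an integer $M\geq1$ such that $i_w(X)\in\frac1M\Z\cup\{\infty\}$ for every place $w$ and every translate $X$ of $B$ with $\deg_K(X)\leq N$.
\end{lemma}

\begin{proof}
The coset $X$ corresponds to a point $y\in(G/B)(\Kb)$ with $[K(y):K]\leq N$. We work in one of finitely many affine charts of $G/B$. For $\lambda$ in the value group $\Q$, consider the condition
\[
\text{every $w$-integral point $x$ above $y$ satisfies }i_w(x)\geq\lambda.
\]
Use a finite affine cover of $\cG$ and generators for the ideal of $\cV$. The condition then becomes a formula in $(y,\lambda)$, in the two-sorted language of valued fields. This formula has parameters in $K$ and does not depend on $w$.

The theory of algebraically closed non-trivially valued fields eliminates quantifiers in this language \cite[Thm.~2.1.1]{HHM}. So the condition is equivalent, for all $w$, to a fixed finite Boolean combination of conditions
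\[
Q(y)=0,\qquad m\lambda+w(Q(y))\geq w(Q'(y)),
\]
where $m\in\Z$ and $Q,Q'$ are polynomials over $K$.

For fixed $y$, the condition holds exactly when $\lambda\leq i_w(X)$. If $i_w(X)$ is finite, the truth value changes there. Hence $m\,i_w(X)\in w(K(y)^\times)\subset\frac1{N!}\Z$ for one of the non-zero integers $m$ that occur. We take for $M$ the product of $N!$ and of all these $|m|$.
\end{proof}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{content}}

\begin{proof}[Proof of Theorem \ref{main}]
Make the reduction of Section \ref{reduction}, and enumerate the semiabelian subvarieties of $G$ as $B_1,B_2,\dots$, allowing repetitions. Suppose that the theorem fails. Then for every $i$ there is a point $a_i\in\Gamma_{1/i}$ such that no $B\in\{B_1,\dots,B_i\}$ with $\deg_K(a_i+B)\leq i$ satisfies (2).

By \eqref{diameter}, Proposition \ref{key} applies. It gives a subsequence, a subvariety $B$, and a bound $N$ for $\deg_K(a_i+B)$. Let $M$ be given by Lemma \ref{discrete}. For large $i$ in the subsequence, (2) fails for $a_i+B$. So there are a place $w$ and an integer $n\geq1$ with
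\[
\min_\sigma i_w(\sigma a_i)\geq n>i_w(a_i+B).
\]
Lemma \ref{discrete} gives $i_w(a_i+B)\leq n-1/M$. For large $i$ this contradicts Proposition \ref{key}, taken with $z=0$ and $\eta=1/(2M)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{content}]
Apply Theorem \ref{main} to the subscheme $f=0$ of $\Gm^t$ over $\Z$. Enlarge $N$ so that every proper subtorus $B\in\cF$ is killed by a character $x^u$ with $0<|u|\leq N$. For such a $B$ we have $\deg_\Q(aB)\geq[\Q(a^u):\Q]>N$. So the subtorus attached to $a$ is $\Gm^t$. At each place dividing $m$, the value of $f$ at every point with unit coordinates is therefore divisible by $m$. The residue field is infinite, so the coefficients of $f$ are divisible by $m$.
\end{proof}

\section{Vertical and horizontal closures, Theorem \ref{closure}}\label{secclosure}

Give $\cV$ its reduced structure, write $E_n=E(a_n,\p_n)$, and take $\varepsilon$, $N$ and $\cF$ from Theorem \ref{main}. For $w\mid\p_n$, the number $i_w(a_n)$ is positive. It lies in $\Z\cup\{\infty\}$, because $E_n$ is unramified. Thus $a_n$ lies on $\cV$ modulo $\p_n$.

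For large $n$ we have $a_n\in\Gamma_\varepsilon$. So there is a $B_n\in\cF$ with
\begin{equation}\label{sandwich}
\deg_K(a_n+B_n)\leq N,\qquad E_n\subset E_n+(B_n)_{\p_n}\subset\cV.
\end{equation}
Each of the finitely many remaining $E_n$ is a finite set and a fibre of a flat coset, so it has the shape required in (1) and (2).

\begin{proof}[Proof of (1)]
The set $E_n+(B_n)_\p$ consists of at most $N$ translates of $(B_n)_\p$, which are permuted by the Frobenius of $\kappa(\p)$. Each of them defines a point of $\cG_\p/(B_n)_\p$ of degree at most $N$ over this finite field. Hence only finitely many translates occur as $n$ varies, and their union is closed. We conclude by \eqref{sandwich}.
\end{proof}

\begin{proof}[Proof of (2)]
The image of $a_n$ in $G/B_n$ has bounded height and bounded degree. By Northcott's theorem, only finitely many cosets $X=a_n+B_n$ occur. Let $\mathcal X$ be the closure of one of them. It is irreducible and flat over $R$, so the closed points of its fibres are reductions of integral points of $X$. As $X$ lies on $\cV$ modulo $\p_n$, we get
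\[
E_n\subset\mathcal X_{\p_n}\subset\cV\qquad\text{whenever }a_n+B_n=X.
\]
If these $\p_n$ are finite in number, we obtain finitely many fibres of $\mathcal X$. Otherwise $\mathcal X\subset\cV$, since a non-empty open subset of $\mathcal X$ meets almost all fibres.
\end{proof}

\begin{proof}[Proof of (3)]
The hypothesis and \eqref{sandwich} force $B_n=G$ for large $n$. Any infinite set of fibres is dense in $\cG$.
\end{proof}

\section{Division by $p$ in characteristic $p$, Theorem \ref{wild}}\label{secwild}

\subsection{Galois action on division points}
We use two theorems of Serre.

\begin{thm}[Serre]\label{serre}\leavevmode
\begin{enumerate}
\item \textup{(\cite[Thm.~1]{SerreInd}.)} Let $\rho_\ell:\Gal(\Kb/K)\to\mathrm{GL}_d(\Z_\ell)$ be continuous representations, one for each prime $\ell$, with $d$ fixed. Suppose that there is a finite set $S$ such that, for every finite place $v\nmid\ell$ of $K$, the image under $\rho_\ell$ of inertia at $v$ is pro-$\ell$, and is trivial if $v\notin S$. Then, over some finite extension of $K$, the image of $\prod_\ell\rho_\ell$ is the product of the images of the $\rho_\ell$.
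\item \textup{(\cite[no.~136]{SerreOe}; see also \cite{Wintenberger}.)} There is an integer $c\geq1$ such that, for every prime $p$, the image of $\Gal(\Kb/K)$ in $\mathrm{GL}(T_pA)$ contains the $c$-th power of every homothety in $\Z_p^\times$.
\end{enumerate}
\end{thm}

To prove Theorem \ref{wild} we may enlarge $\Gamma$, and so we may assume that it is Galois stable. We may then extend $K$, since each orbit splits into a bounded number of orbits. Thus we may assume that $\Gamma$ is the division group of a finitely generated group $\Lambda\subset\cG(R)$, with $\Lambda=0$ in the torsion case. All points of $\Gamma$ are integral, because $[n]$ is finite on $\cG$.

Let $K_\ell$ be the field generated by the points $x$ with $\ell^jx\in\Lambda$ for some $j$. A choice of generators of $\Lambda$ defines a $1$-motive $[\Z^r\to G]$, and $K_\ell$ is the field cut out by its $\ell$-adic Tate module. This module is a successive extension of $\Z_\ell^r$, $T_\ell A$ and $\Z_\ell(1)^t$. It is unramified at the primes of $R$ not dividing $\ell$, where $[\ell]$ is finite \'etale. Extend $K$ so that $A$ is semistable. Then inertia at every $v\nmid\ell$ acts unipotently, hence through a pro-$\ell$ group. By Theorem \ref{serre}(1), after a further extension of $K$ the map
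\begin{equation}\label{independent}
\Gal(\Kb/K)\longrightarrow\prod_\ell\Gal(K_\ell/K)
\end{equation}
is surjective. We fix this $K$, and take $c$ from Theorem \ref{serre}(2).

\begin{lemma}\label{split}
Let $\p$ have residue characteristic $p$. Put $q=2^c$ if $p$ is odd, and $q=3^c$ if $p=2$. For every $a\in\Gamma$ we can write
\[
E(a,\p)=E(a',\p)+e+Y,
\]
where $a'\in\Gamma$, the orbit $E(a',\p)$ is unramified, $e\in\cG(\kb(\p))$, and $Y$ is a finite set with $qY=Y$. If $\Lambda=0$, we can take $e=0$.
\end{lemma}

\begin{proof}
Suppose that $p^jna\in\Lambda$ with $p\nmid n$. A B\'ezout relation gives $a=a'+a''$ with $na'\in\Lambda$ and $p^ja''\in\Lambda$. The point $a''$ is defined over $K_p$. The point $a'$ is defined over the compositum of the other $K_\ell$, which is unramified above $\p$. By \eqref{independent}, the orbit of $a$ is the sum of the orbits of $a'$ and $a''$.

Choose $\sigma\in\Gal(\Kb/K)$ acting as $q$ on $A[p^\infty]$. Let $x$ be a conjugate of $a''$. Then $x-a''\in G[p^\infty]$, so
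\[
\sigma(x-a'')-q(x-a'')\in T[p^\infty].
\]
The group $T[p^\infty]$ reduces to the identity in characteristic $p$. Denoting reduction by a bar, we obtain $\overline{\sigma x}=q\bar x+d$, where $d=\overline{\sigma a''}-q\overline{a''}$ does not depend on $x$. As $\sigma$ permutes the conjugates of $a''$, the set $Z=E(a'',\p)$ satisfies $qZ+d=Z$.

Choose $e$ with $(1-q)e=d$ and put $Y=Z-e$. Then $qY=Y$. If $\Lambda=0$, then $a''\in G[p^\infty]$, so $d=0$ and we can take $e=0$.
\end{proof}

\subsection{A criterion for cosets}
The following criterion goes back to Bogomolov and Hindry \cite{Hindry}; see \cite[Cor.~2.7]{BRU} for abelian varieties in any characteristic. We include the proof in the generality we need.

\begin{lemma}\label{criterion}
Let $H$ be a semiabelian variety over an algebraically closed field, and let $q>1$ be an integer invertible in that field. A closed subset $Y\subset H$ with $qY=Y$ is a finite union of translates of semiabelian subvarieties by torsion points.
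\end{lemma}

\begin{proof}
The map $[q]$ permutes the components of $Y$. So each component $X$ satisfies $nX=X$ for some power $n>1$ of $q$. Let $\Sigma$ be the reduced stabiliser of $X$, and let $X'$ be the image of $X$ in $H'=H/\Sigma$.

The translates of $X'$ by $H'[n]$ are distinct, and they are the components of the \'etale cover $[n]^{-1}X'\to X'$. Hence $[n]:X'\to X'$ has degree $1$. On the standard compactification of $H'$, some combination of $\mathcal M$ and $\mathcal N$ is ample. So one of the intersection numbers $\mathcal M^\alpha\cdot\mathcal N^\beta\cdot\overline{X'}$, with $\alpha+\beta=\dim X'$, is non-zero. By \eqref{weights} and the projection formula, $n^{\alpha+2\beta}=1$. Thus $X'$ is a point.

We have shown that $X=y+\Sigma$, with $\Sigma$ connected and $(n-1)y\in\Sigma$. Since $\Sigma$ is divisible, $y$ can be chosen to be torsion.
\end{proof}

\subsection{Covering reduced orbits}

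\begin{prop}\label{cover}
Let $\cV\subset\cG$ be closed, and let $E_i=E(a_i,\p_i)\subset\cV$ with $a_i\in\Gamma$. Assume that the $\p_i$ are either all equal to some $\p$, or pairwise distinct. There are an integer $N$ and a finite list of groups such that, for infinitely many $i$, the set $E_i$ is covered by at most $N$ translates of groups of the list, all contained in $\cV$.

In the first case the list consists of semiabelian subvarieties of $\cG_{\kb(\p)}$. In the second it consists of semiabelian subvarieties of $G$, to be reduced at $\p_i$. If $\Lambda=0$, the translates are by points of order at most $N$.
\end{prop}

\begin{proof}
Choose places $w_i\mid\p_i$, all equal in the first case, and let $\kb_i$ be their residue fields. By Lemma \ref{split}, write $E_i=E_i'+e_i+Y_i$ with $E_i'=E(a_i',\p_i)$. We may assume that $q$ does not depend on $i$.

\emph{The unramified part.} We have $\delta(a_i')=0$. Apply Proposition \ref{key} to $(a_i')$, pass to the resulting subsequence, and let $B$ be the resulting subvariety. We claim that for large $i$ and every $u\in\cG(\kb_i)$,
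\begin{equation}\label{saturate}
u+E_i'\subset\cV\quad\Longrightarrow\quad u+E_i'+B_{\p_i}\subset\cV.
\end{equation}
By smoothness, $u$ lifts to a $w_i$-integral point $z$ that is unramified at $w_i$. Every $z+\sigma a_i'$ is then unramified at $w_i$ and reduces into $\cV$. So $i_{w_i}(z+\sigma a_i')\geq1$. Proposition \ref{key} with $\eta=1/2$ gives $i_{w_i}(z+\tau a_i'+B)>0$ for all $\tau$, which proves \eqref{saturate}.

The set $E_i'+B_{\p_i}$ consists of a bounded number of translates of $B_{\p_i}$. If $\Lambda=0$, the images of the $a_i'$ in $G/B$ are torsion points of bounded degree, hence of bounded order. As $B_{\p_i}$ is divisible, the translates are then by points of bounded order.

\emph{The $p$-primary part.} Let $\Omega$ be a non-principal ultraproduct of the fields $\kb_i$. It is an algebraically closed field and an $R$-algebra. It contains $\kb(\p)$ in the first case, and $K$ in the second. The group $\cG(\Omega)$ is the ultraproduct of the $\cG(\kb_i)$. Let $Y$, $E'$ and $e$ be the ultraproducts of the $Y_i$, the $E_i'$ and the $e_i$.

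We have $qY=Y$. Since $[q]$ is finite, the Zariski closure $\overline Y$ of $Y$ in $\cG_\Omega$ also satisfies $q\overline Y=\overline Y$. By Lemma \ref{criterion},
\[
\overline Y=\bigcup_{j=1}^r(y_j+C_j),
\]
with $y_j$ torsion and $C_j$ a semiabelian subvariety. Each $C_j$ is the closure of its torsion points. So it is defined over $\kb(\p)$ in the first case. In the second case it is defined over the algebraic closure of $K$, hence over $K$. We write $C_{j,i}$ for $C_j$ in the first case, and for $(C_j)_{\p_i}$ in the second.

For every $x\in E'$, the closed set $\cV_\Omega-x-e$ contains $Y$, and so it contains $\overline Y$. Represent $y_j$ by a sequence $(y_{j,i})_i$. By {\L}o\'s's theorem, there are infinitely many $i$ for which each $y_{j,i}$ has the same order as $y_j$ and
\[
Y_i\subset\bigcup_j(y_{j,i}+C_{j,i}),\qquad E_i'+e_i+\bigcup_j(y_{j,i}+C_{j,i})\subset\cV.
\]
For those $i$ that are large enough, \eqref{saturate} gives
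\[
E_i\ \subset\ \bigcup_j\bigl(E_i'+e_i+y_{j,i}+C_{j,i}+B_{\p_i}\bigr)\ \subset\ \cV.
\]
In the second case, $C_{j,i}+B_{\p_i}=(C_j+B)_{\p_i}$ for all but finitely many $i$. If $\Lambda=0$, then $e_i=0$. So the middle term is a cover of the required kind.
\end{proof}

\subsection{Proof of Theorem \ref{wild}}

\begin{proof}[Proof of the horizontal part]
Enumerate the semiabelian subvarieties of $G$. If (2) fails, we can choose pairwise distinct primes $\p_i$ and orbits $E(a_i,\p_i)\subset\cV$ such that the conclusion fails for $N=i$ and for $\cF$ the set of the first $i$ subvarieties. This contradicts Proposition \ref{cover}.
\end{proof}

\begin{proof}[Proof of the vertical part]
Let $\cV\subset\cG_\p$ be the closure in question. There are countably many semiabelian subvarieties of $\cG_{\kb(\p)}$. So the same argument gives an integer $N$ and a finite set $\cF$ of them with the following property: every reduced orbit in $\cV$ is covered by at most $N$ translates of members of $\cF$, all contained in $\cV$.

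Let $\varphi$ be a positive power of the Frobenius of $\kappa(\p)$ that preserves every member of $\cF$. It also preserves $\cV$ and each reduced orbit. Let $x$ belong to one of the given orbits. Two of the points $x,\varphi x,\dots,\varphi^Nx$ lie in the same translate, contained in $\cV$, of some $C\in\cF$. Call them $\varphi^rx$ and $\varphi^sx$, with $r<s$. Applying $\varphi^{-r}$, we see that $x+C$ is contained in $\cV$ and is fixed by $\varphi^{s-r}$, hence by $\varphi^{N!}$.

Only finitely many translates of members of $\cF$ are fixed by $\varphi^{N!}$. Those which are contained in $\cV$ cover all the given orbits, so their union is $\cV$.
\end{proof}

\end{document}
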